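\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\sA}{\mathsf A}
\newcommand{\sB}{\mathsf B}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sR}{\mathsf R}
\newcommand{\sL}{\mathsf L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{\bf Exact Drag Force in Rotating Charged Black Holes of $\mathcal N=2$ Supergravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study a heavy quark in the plasma dual to the general $AdS_5$ black hole of $U(1)^3$ $\mathcal N=2$ gauged supergravity, which has three charges and two rotations. The quark is described by a type IIB string, including its Kaluza-Klein coupling to the gauge fields, placed on one of the three $R$-symmetry circles of $S^5$. We show that the string equation separates for a one-parameter family of quark velocities which extends up to the speed of light. We obtain the drag force in closed form, with no expansion in charge, rotation or velocity. We prove that the trailing string is unique and give a necessary and sufficient condition for its existence. In minimal supergravity this condition always holds, both for a fixed and for a torque-free position on $S^5$. For a flat horizon we find the string at every fixed point of $S^5$, and show that the drag depends on the temperature and the three chemical potentials only through the energy density.
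\end{abstract}

\section{Introduction}

The $AdS$/CFT correspondence \cite{ads} turns questions about a strongly coupled plasma into classical problems in a black hole geometry. One of its best known applications is the energy loss of a heavy quark. The quark is the end point of a string which trails into the bulk, and the drag force is the momentum current on this string \cite{hkkky,gubser}.

A plasma with $R$-charge corresponds to a charged black hole of five-dimensional $\mathcal N=2$ gauged supergravity. For flat horizons, Herzog \cite{herzog} computed the drag from the five-dimensional metric. C\'aceres and G\"uijosa \cite{cg} used the ten-dimensional metric with one charge, for strings at the pole and at the equator of $S^5$. Herzog and Vuorinen \cite{hv} traced the difference between these results to the boundary condition on $S^5$, where the end point may be either fixed or free of torque. Sadeghi and Pourhassan \cite{sp} obtained the drag force for the static spherical black hole with equal charges, and unequal charges were treated in \cite{stu}.

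Rotation makes the problem harder, because the metric then depends on the latitude as well as on the radius. Drag in Kerr-$AdS$ was studied in \cite{kerr}. In that geometry the equation for a string which is stationary along the primary Killing vector is separable \cite{kf}, and it has a regular solution, the principal Killing string of Boos and Frolov \cite{bf}. Separability for certain closed strings was found in \cite{ii}. For the charged rotating black hole of Chong, Cveti\v c, L\"u and Pope (CCLP) \cite{cclp}, however, Ahmedov and Aliev \cite{aa} found that the five-dimensional stationary string equation does not separate when the two rotations differ.

The closest work to ours is that of Ovchinnikov \cite{ov}. He obtained the exact drag at zero charge, for the one quark velocity of the principal Killing string. He treated the CCLP black hole at slow rotation, and noted that no charged analogue of the exact string is known for unequal rotations.

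Here we show that the obstruction of \cite{aa} is absent for the fundamental string of the ten-dimensional theory. The term which spoils the separation is cancelled by the Kaluza-Klein coupling to the gauge field. This happens not only for CCLP but for the general three-charge black hole of Wu \cite{wu}, and not only for the primary Killing vector but for a one-parameter family of velocities. The result is the exact force (\ref{force}). It contains the force of \cite{sp} and the exact currents of \cite{ov} as special cases. At non-zero charge our probe differs from the purely five-dimensional string of \cite{aa,ov}, so there is no conflict with \cite{aa}.

The plan is the following. Section 2 recalls how the drag force is read from a stationary string. In section 3 we write the black hole in terms of two $3\times3$ matrices, and in section 4 we use this form to separate the string equation. In section 5 we solve the equation and obtain the main result. Section 6 specializes to minimal supergravity and compares with earlier work. Section 7 treats the flat horizon, and section 8 contains our conclusions.

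\section{Drag Force}

We set the $AdS$ radius to one, so the string tension is $T_0=\sqrt\lambda/2\pi$, and we use $x=r^2$ as radial coordinate. The horizon is at $x=x_+$. Let the quark follow an orbit of a Killing vector $\xi=\partial_t+\cdots$. A stationary string is swept out by a curve $Y(x)$ under the flow of $\xi$, and its Nambu-Goto Lagrangian is
\begin{equation}
\mathcal L=-T_0\sqrt{\mathcal D},\qquad \mathcal D=(\xi\cdot Y')^2-\xi^2\,Y'^2 .
\end{equation}
The radial momentum current is $\partial\mathcal L/\partial Y'^M=-T_0p_M$, where
\begin{equation}\label{p}
p=\frac{(\xi\cdot Y')\,\xi-\xi^2\,Y'}{\sqrt{\mathcal D}},\qquad p\cdot\xi=0,\qquad p^2=-\xi^2 .
\end{equation}
For each cyclic coordinate $p_M$ is constant along the string. The corresponding force, or torque, exerted on the quark is $F_M=-T_0p_M$.

Where $\xi^2\neq0$, the commuting vectors $\xi$ and $p$ define conformal coordinates on the worldsheet. The string equation is then $\nabla_pp=\nabla_\xi\xi=-\frac12\nabla\xi^2$. This is Hamilton's equation for
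\begin{equation}\label{ham}
\mathcal H=\tfrac12\left(g^{MN}p_Mp_N+\xi^2\right),\qquad\text{with}\quad \mathcal H=0,\quad p\cdot\xi=0 ,
\end{equation}
which is the usual reduction of a stationary string to a particle problem \cite{fszh}.

By a \emph{trailing string} we mean a solution which is smooth and timelike ($\mathcal D>0$) for $x_+<x<\infty$, and on which $\xi^2$ has a simple zero $x_c$ with $\xi\cdot Y'>0$. This zero is the worldsheet horizon, and the sign says that signals cross it inwards. Equation (\ref{p}) gives $p=\xi$ at $x_c$, and therefore
\begin{equation}\label{flux}
F_M=-T_0\,g_{MN}\xi^N\big|_{x_c}.
\end{equation}
This is the covariant form of the familiar reality condition \cite{hkkky,gubser,hv,kit}. It does not yet solve the problem, because one must still find the angles at which the string crosses the surface $\xi^2=0$, and show that the string exists.

For existence we will use the converse. Suppose that on each side of $x_c$ we have a solution of (\ref{ham}), with the non-cyclic coordinates and the components of $p$ smooth in $x$ through $x_c$, and with $p=\xi$ at $x_c$. Suppose also that $p^x$ and $\xi^2$ have opposite signs, and vanish only at $x_c$, where their zeros are simple. Then
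\begin{equation}\label{conv}
Y'=\frac{p-\xi}{p^x}\qquad\text{is smooth, with}\qquad Y'^2=0,\quad \xi\cdot Y'=-\frac{\xi^2}{p^x}>0 .
\end{equation}
Hence $\mathcal D>0$ everywhere, and $Y$ sweeps out a trailing string.

\section{Rotating Charged Black Hole}

Consider a solution of $U(1)^3$ gauged supergravity with metric $ds_5^2=\Pi^{1/3}d\hat s^2$, scalars $\Pi^{1/3}/R_i$ and gauge fields $A^i$, where $\Pi=R_1R_2R_3$. Its type IIB uplift \cite{uplift} has constant dilaton, no $B$-field, and the metric
\begin{equation}\label{ten}
ds_{10}^2=S\,d\hat s^2+\frac1S\sum_{i=1}^3R_i\left[d\mu_i^2+\mu_i^2(d\chi_i+A^i)^2\right],\qquad S^2=\Pi\sum_i\frac{\mu_i^2}{R_i},
\end{equation}
with $\sum_i\mu_i^2=1$.

The black hole of \cite{wu} has a mass parameter $m$, rotations $|a|,|b|<1$, and charge parameters $s_1,s_2,s_3$. We put $\Xi_a=1-a^2$, $\Xi_b=1-b^2$ and
\begin{equation}
y=a^2\cos^2\theta+b^2\sin^2\theta,\qquad z=x+y,\qquad q_i=2ms_i^2,\qquad R_i=z+q_i .
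\end{equation}
For $I=0,1,2$ let $\phi^I=(t,\phi,\psi)$, $a_I=(1,a,b)$ and $\alpha_I=a_I^2$. We also define
\begin{gather}
D_I=\prod_{J\ne I}(\alpha_I-\alpha_J),\qquad d_i=\prod_{j\neq i}(s_i^2-s_j^2),\nonumber\\
e_{iI}=\sqrt{1+\alpha_Is_i^2},\qquad E_I=\prod_ie_{iI}^2,\qquad s=s_1s_2s_3,\nonumber\\
\varpi^I=\frac{\alpha_I-y}{D_I}\,d\phi^I=\left(\frac{(1-y)\,dt}{\Xi_a\Xi_b},\ -\frac{\sin^2\theta\,d\phi}{\Xi_a},\ -\frac{\cos^2\theta\,d\psi}{\Xi_b}\right).
\end{gather}
In this notation equations (7) and (10) of \cite{wu} read
\begin{gather}
d\hat s^2=\frac{dx^2}{4\Delta(x)}+\frac{d\theta^2}{1-y}+\frac1z\left[-\sum_I(x+\alpha_I)\,\varpi^Id\phi^I+\sum_i\frac{q_iK_i^2}{d_iR_i}\right],\qquad A^i=\frac{2mK_i}{R_i},\label{wumetric}\\
K_i=\sum_Ik_i^I\varpi^I,\qquad
k_i^I=a_Is_i\sqrt{E_JE_K}\,\frac{e_{iI}}{e_{iJ}e_{iK}}-a_Ja_K\frac{s}{s_i}\sqrt{E_I}\,\frac{e_{iJ}e_{iK}}{e_{iI}},\nonumber
\end{gather}
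where $\{I,J,K\}=\{0,1,2\}$. The cubic $\Delta(x)$ is fixed in \cite{wu}, equations (11) and (12), by the determinant of $ds_5^2$ in the coordinates $(t,r,\theta,\phi,\psi)$,
\begin{equation}\label{det}
\sqrt{-g_5}=\Pi^{1/3}\,\frac{r\sin\theta\cos\theta}{\Xi_a\Xi_b}.
\end{equation}

We assume that the black hole is regular and non-extremal. Thus the largest root $x_+$ of $\Delta$ is simple, $R_i>0$ for $x\geq x_+$, and $x=x_+$ is a Killing horizon whose generator $\ell$ is timelike just outside it. We work in the region $0<\theta<\pi/2$. We first take generic parameters, with the $\alpha_I$ distinct and non-zero and likewise the $s_i^2$. The other values are recovered in section 5 by continuity.

The coefficients $k_i^I$ obey the orthogonality relation
\begin{equation}\label{orth}
\sum_i\frac{k_i^Ik_i^J}{d_i}=D_I\,\delta^{IJ}.
\end{equation}
To prove it, write $[f]=\sum_if(s_i^2)/d_i$ for the second divided difference of a function $f(\nu)$. Then
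\[
[1]=0,\qquad \left[\frac1\nu\right]=\frac1{s^2},\qquad \left[\frac1{1+\alpha_I\nu}\right]=\frac{\alpha_I^2}{E_I}.
\]
For $I\neq J$ and $\nu=s_i^2$ we have
\begin{align*}
k_i^Ik_i^J={}&a_Ia_J\sqrt{E_IE_J}\left(\frac{E_K\nu}{1+\alpha_K\nu}+\alpha_Ks^2\,\frac{1+\alpha_K\nu}{\nu}\right)\\
&-a_Ks\sqrt{E_K}\left(\alpha_IE_J\frac{1+\alpha_I\nu}{1+\alpha_J\nu}+\alpha_JE_I\frac{1+\alpha_J\nu}{1+\alpha_I\nu}\right).
\end{align*}
The divided difference of the first bracket is $-\alpha_K+\alpha_K=0$. That of the second is $\alpha_I\alpha_J(\alpha_J-\alpha_I)+\alpha_I\alpha_J(\alpha_I-\alpha_J)=0$. For the diagonal terms, up to a term independent of $i$,
\[
(k_i^I)^2=\alpha_IE_JE_K\,f+\frac{\alpha_J\alpha_Ks^2E_I}{f},\qquad f=\frac{\nu(1+\alpha_I\nu)}{(1+\alpha_J\nu)(1+\alpha_K\nu)} .
\]
Partial fractions give
\[
[f]=D_I\left(\frac{\alpha_J}{D_KE_J}+\frac{\alpha_K}{D_JE_K}\right),\qquad \left[\frac1f\right]=\frac1{s^2}-\frac{\alpha_ID_I}{E_I},
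\]
so the left side of (\ref{orth}) is $\alpha_0\alpha_1\alpha_2D_I\big(\sum_NE_N/(\alpha_ND_N)-s^2\big)$. Now
\begin{equation}\label{sums}
\sum_N\frac{\alpha_N^j}{D_N}=\frac1{\alpha_0\alpha_1\alpha_2},\ \ 0,\ \ 0,\ \ 1,\ \ 1+a^2+b^2\qquad\text{for } j=-1,0,1,2,3 .
\end{equation}
Since $E_N=1+\dots+s^2\alpha_N^3$ is a cubic in $\alpha_N$, the left side of (\ref{orth}) equals $D_I$, as claimed.

We now use (\ref{orth}) to simplify the metric. On the space $V$ spanned by $\partial_t,\partial_\phi,\partial_\psi$ we introduce the constant inner product
\begin{equation}
\ip{u}{u'}=\sum_I\frac{u^Iu'^I}{D_I},
\end{equation}
which has two positive directions and one negative direction. Equation (\ref{orth}) says that the $k_i$ form an orthogonal basis of $V$, with $\ip{k_i}{k_i}=d_i$. We define two constant self-adjoint operators by $\sA=\mathrm{diag}(1,a^2,b^2)$ and $\sQ k_i=q_ik_i$, and we put
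\begin{equation}
\sB=\sA-y,\qquad \sR=z+\sQ,\qquad \sL=\sB+\sR=x+\sA+\sQ,\qquad w=2mk_1 .
\end{equation}
Note that $\sB$ depends only on $\theta$ and $\sL$ only on $x$.

For $u\in V$ we have $K_i(u)=\ip{k_i}{\sB u}$. We insert $q_i/R_i=1-z/R_i$ and $x+\sA=z+\sB$ in (\ref{wumetric}). The two terms $\ip{\sB u}{\sB u}$ cancel, and we find
\begin{equation}\label{matrix}
\hat g(u,u)=-\ip{u}{(\sB+\sB\sR^{-1}\sB)u}=-\ip{u}{\sB\sR^{-1}\sL u},\qquad A^1(u)=\frac{\ip{w}{\sB u}}{R_1}.
\end{equation}
The determinant of $\hat g$ on $V$ is therefore $-(1-y)\sin^2\theta\cos^2\theta\,\det\sL/(\Pi\,\Xi_a^2\Xi_b^2)$. Comparison with (\ref{det}) gives
\begin{equation}\label{Delta}
\Delta(x)=\det(x+\sA+\sQ).
\end{equation}
Finally $\sQ w=q_1w$ and $\ip ww=(q_1-q_2)(q_1-q_3)$, and by acting on each $k_i$ one checks that
\begin{equation}\label{key}
R_2R_3\,\sR^{-1}-\frac{w\ip{w}{\cdot\,}}{R_1}=z+q_2+q_3-\sQ .
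\end{equation}

\section{String Equation of Motion}

We place the string on the circle $\mu_1=1$ and write $\chi=\chi_1$. The other two circles follow by relabelling. The six-dimensional space $\mathcal M_6=\{\mu_2=\mu_3=0\}$ is the fixed set of the rotations of $\chi_2$ and $\chi_3$, so a solution in $\mathcal M_6$ solves the ten-dimensional equations. On $\mathcal M_6$,
\begin{equation}\label{six}
ds_6^2=S\,d\hat s^2+\frac{R_1}{S}(d\chi+A^1)^2,\qquad S^2=R_2R_3 .
\end{equation}
The quark moves along
\begin{equation}
\xi=\zeta+\omega\,\partial_\chi,\qquad \zeta=\partial_t+\omega_a\partial_\phi+\omega_b\partial_\psi .
\end{equation}
As in \cite{hv}, $\omega=0$ describes an end point fixed on $S^5$, and $p_\chi=0$ describes a torque-free end point. By (\ref{matrix}) and (\ref{key}), the function $U=S\xi^2$ is
\begin{equation}\label{U0}
U=-S^2\ip{\zeta}{\sB\zeta}-\ip{\sB\zeta}{(z+q_2+q_3-\sQ)\sB\zeta}+2\omega\ip{w}{\sB\zeta}+\omega^2R_1 .
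\end{equation}
This holds for every $\zeta\in V$ and every $\omega$. The pole of the five-dimensional metric at $R_1=0$ has cancelled against the square of the gauge field.

The boundary metric $\gamma$, obtained from $d\hat s^2$ as $x\to\infty$, is conformal to $\mathbb R\times S^3$. It satisfies
\[
-\gamma(\zeta,\zeta)=\ip{\zeta}{\sB\zeta}=\frac{1-\omega_a^2}{\Xi_a}\sin^2\theta+\frac{1-\omega_b^2}{\Xi_b}\cos^2\theta .
\]
An orbit of $\zeta$ is a geodesic of $\gamma$ exactly when this norm is stationary in $\theta$. The timelike geodesic orbits are therefore given by
\begin{equation}\label{geo}
\frac{1-\omega_a^2}{\Xi_a}=\frac{1-\omega_b^2}{\Xi_b}=c,\qquad 0<c\leq\frac{1}{\max(\Xi_a,\Xi_b)},
\end{equation}
with either sign for $\omega_a$ and for $\omega_b$. These are the motions that we consider. For $a=b=0$ they are great circles traversed with any speed $v$, and $c=1-v^2$. The primary Killing vector of \cite{kf,bf,ov} is the single member $(\omega_a,\omega_b)=(a,b)$, with $c=1$. The limit $c\to0$ is the speed of light.

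Condition (\ref{geo}) means $(\zeta^I)^2=1-c+c\,\alpha_I$. Using (\ref{sums}) we define three functions of $\theta$,
\begin{gather}
\beta=\ip{\sB\zeta}{\sB\zeta}=1+c\,(a^2+b^2-2y),\nonumber\\
M=\ip{\sB\zeta}{\sQ\sB\zeta}=\sum_i\frac{q_iK_i(\zeta)^2}{d_i},\qquad \kappa=\ip{w}{\sB\zeta}=2mK_1(\zeta),
\end{gather}
and (\ref{U0}) becomes
\begin{equation}\label{U}
U=-c\,(z+q_2)(z+q_3)-\beta\,(z+q_2+q_3)+\omega^2(z+q_1)+2\omega\kappa+M .
\end{equation}
The only terms which mix $x$ and $\theta$ are $-2cxy$ from the first product and $+2cxy$ from the second. Hence $U$ is a function of $x$ plus a function of $\theta$.

Next we need the inverse metric. We write the conserved momenta as $p_\chi=J$ and $p\cdot u=\ip{P}{u}$ for $u\in V$. By (\ref{matrix}), the inverse of $\hat g$ on $V$ is $-\sL^{-1}\sR\sB^{-1}=\sL^{-1}-\sB^{-1}$. The gauge field is represented by the vector $\sB\sR^{-1}w$, and
\[
(\sL^{-1}-\sB^{-1})\sB\sR^{-1}w=-\sL^{-1}w,\qquad \hat g^{-1}(A^1,A^1)=\ip{w}{\sL^{-1}w}-\frac{\ip ww}{R_1}.
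\]
We substitute these in $Sp^2=\hat g^{-1}(p-JA^1,p-JA^1)+J^2S^2/R_1$. With $n=P+Jw$ the result is
\begin{align}
2S\mathcal H&=4\Delta\,p_x^2+(1-y)\,p_\theta^2+W,\label{sep}\\
W&=U+J^2(z+q_2+q_3-q_1)+\ip{n}{\sL^{-1}n}-\ip{P}{\sB^{-1}P}.\label{W}
\end{align}
Thus $W$ is also a function of $x$ plus a function of $\theta$. On $\mathcal H=0$ the factor $S$ only reparametrizes the trajectories, so the string equation separates. For the related problem of particle motion in this black hole see \cite{geod}.

The restriction (\ref{geo}) is necessary for strings of constant latitude. Such a string needs $\partial_\theta W=0$ for all $x$, while for any $\zeta$ we have $W=\gamma(\zeta,\zeta)\,x^2+O(x)$.

\section{Trailing String}

The vector $\xi$ is tangent to the horizon, so it is spacelike there unless it is the null generator. We exclude this co-rotating case. Then $U(x_+,\theta)>0$, and at each $\theta$ the quadratic (\ref{U}) has the form
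\begin{equation}\label{roots}
U=-c\,(x-x_c)(x-x_d),\qquad x_d<x_+<x_c .
\end{equation}

Suppose first that a trailing string is given, and that it crosses $\xi^2=0$ at $(x_c,\theta_c)$. A subscript $c$ will denote values at this point. The condition $p=\xi$, together with the bilinear form of (\ref{U0}), gives
\begin{equation}\label{h}
J=\frac{\omega R_{1c}+\kappa}{S_c},\qquad P=\sB(h-S_c\zeta),\qquad h=\frac{\omega w-(z_c+q_2+q_3-\sQ)\sB\zeta}{S_c},
\end{equation}
with $\sB$ and $\kappa$ taken at $\theta_c$. Equation (\ref{key}) implies $\sR_ch=Jw-S_c\sB\zeta$, and therefore $n=\sL_ch$.

Let $p_\parallel$ be the part of $p$ along the four cyclic coordinates. Since $p\cdot\xi=0$, we have
\begin{equation}\label{square}
W=S\,(p_\parallel-\xi)^2 .
\end{equation}
So $W$ and its first derivatives vanish at the crossing point, and $W(x,\theta)=W(x,\theta_c)+W(x_c,\theta)$. We insert in (\ref{W}) the identity
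\[
\sL^{-1}=\sL_c^{-1}-(x-x_c)\,\sL_c^{-2}+(x-x_c)^2\,\sL_c^{-1}\sL^{-1}\sL_c^{-1}.
\]
The vanishing of the linear term gives
\begin{equation}\label{hh}
\ip hh=J^2-c\,(x_c-x_d),
\end{equation}
and what remains is
\begin{equation}\label{C}
W(x,\theta_c)=-\frac{(x-x_c)^2\,C(x)}{\Delta(x)},\qquad C(x)=\Delta(x)\left(c-\ip{h}{\sL^{-1}h}\right).
\end{equation}
By (\ref{Delta}), $C$ is a cubic polynomial with leading coefficient $c$.

The radial and angular parts of (\ref{sep}) are separately conserved on each side of $x_c$. Both tend to zero at $x_c$, because $p_x=p_\theta=0$ there. Since $Sp^x=4\Delta p_x$, we obtain
\begin{equation}\label{first}
(Sp^x)^2=4(x-x_c)^2C(x),\qquad (1-y)\,p_\theta^2=-W(x_c,\theta).
\end{equation}

We now show that the latitude is constant. By (\ref{p}), $p^x=-\xi^2/\sqrt{\mathcal D}$ has a simple zero at $x_c$, so $C(x_c)>0$. Let $\epsilon_x$ and $\epsilon_\theta$ be the covectors $\partial_x\xi_M$ and $\partial_\theta\xi_M$ at the crossing point. By (\ref{square}), the quadratic part of $W$ is $S_c(\epsilon_x\,\delta x+\epsilon_\theta\,\delta\theta)^2$, where $\delta x=x-x_c$ and $\delta\theta=\theta-\theta_c$. The covector $\epsilon_x$ is timelike because $C(x_c)>0$, and $\epsilon_\theta$ is orthogonal to it because $W$ is separated. Hence $\epsilon_\theta^2\geq0$, and (\ref{first}) gives $p_\theta^2=O(|\delta\theta|^3)$. Smoothness of the string gives $\delta\theta=O(\delta x)$, so near $x_c$
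\[
\left|\frac{d\theta}{dx}\right|=\left|\frac{p^\theta}{p^x}\right|\leq\text{const}\cdot\frac{|\delta\theta|^{3/2}}{|\delta x|}\leq\text{const}\cdot\frac{|\delta\theta|}{|\delta x|^{1/2}} .
\]
The coefficient $|\delta x|^{-1/2}$ is integrable, and Gronwall's inequality gives $\theta=\theta_c$ near $x_c$.

By uniqueness for Hamilton's equations, $\theta=\theta_c$ persists as long as $\xi^2\ne0$. By (\ref{roots}) this covers the whole exterior. So $\theta_c$ is the latitude of the quark. Moreover $p^x\neq0$ for $x\neq x_c$, which forces $C>0$ on $(x_+,\infty)$.

Conversely, fix $\theta$, define the momenta by (\ref{h}), and suppose that $C>0$ on $(x_+,\infty)$. Then $p_\theta=0$ and $Sp^x=2(x-x_c)\sqrt C$ solve (\ref{ham}), because $\partial_\theta W=0$ at this latitude for all $x$. The conditions for (\ref{conv}) hold, so we obtain a trailing string. Differentiating (\ref{W}) with respect to the momenta, we find that the $V$-component of $Sp$ is $S_c\zeta-(x-x_c)\sL^{-1}h$, and that $Sp^\chi=S_c\omega+(x-x_c)(J-\ip{w}{\sL^{-1}h})$. The string is therefore
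\begin{equation}\label{profile}
(t,\phi,\psi)=\zeta\tau+\int_x^\infty\frac{\sL^{-1}h}{2\sqrt C}\,dx,\qquad
\chi=\omega\tau-\int_x^\infty\frac{J-\ip{w}{\sL^{-1}h}}{2\sqrt C}\,dx,
\end{equation}
up to constants fixed by the position of the quark. The integrals converge because $C\sim cx^3$.

It remains to decide when $C$ is positive. By (\ref{matrix}), the horizon generator satisfies $\sL(x_+)\ell=0$. Hence $\sL\ell=(x-x_+)\ell$, and $\sB\ell=-\sR\ell$ at $x_+$. It follows that
\[
\hat g(\ell,\ell)=-(x-x_+)\ip{\sB\ell}{\sR^{-1}\ell}=(x-x_+)\ip\ell\ell+O\big((x-x_+)^2\big).
\]
An eigenvector of a self-adjoint operator with a simple eigenvalue cannot be null. Since $\ell$ is timelike just outside the horizon, we conclude that $\ip\ell\ell<0$.

The inner product is then positive definite on the orthogonal complement of $\ell$. There $\sL$ is diagonalizable, with eigenvalues $x-x_1$ and $x-x_2$, where $x_1,x_2<x_+$ are the other roots of $\Delta$. Decomposing $h$ in eigenvectors, we get for all $x>x_+$
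\begin{equation}\label{bound}
\ip{h}{\sL^{-1}h}\leq\frac{\ip hh}{x-x_+},\qquad\text{so}\qquad \frac{C(x)}{\Delta(x)}\geq c+\frac{c\,(x_c-x_d)-J^2}{x-x_+}.
\end{equation}

We apply this bound to the two boundary conditions. For a torque-free quark, $x_c$ is a zero of $\hat g(\zeta,\zeta)$ and $\omega=-A^1(\zeta)|_{x_c}$. Such a zero exists outside the horizon whenever $\zeta\neq\ell$. Then $J=0$, and (\ref{bound}) gives $C>0$.

For a fixed position on $S^5$ we have $\omega=0$. Assume that at the horizon, at the latitude of the quark,
\begin{equation}\label{tri}
\sqrt{R_{1+}}\leq\sqrt{R_{2+}}+\sqrt{R_{3+}} .
\end{equation}
Put $\rho=x_c-x_+$. We have $U=S^2\hat g(\zeta,\zeta)+\kappa^2/R_1$, and $\hat g(\zeta,\zeta)\ge0$ on the horizon. Therefore
\[
\kappa^2\leq R_{1+}U(x_+)=R_{1+}\,c\rho\,(x_+-x_d).
\]
On the other hand,
\[
S_c^2=(R_{2+}+\rho)(R_{3+}+\rho)\geq\rho\left(\sqrt{R_{2+}}+\sqrt{R_{3+}}\right)^2\geq\rho R_{1+}.
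\]
Thus $J^2=\kappa^2/S_c^2\leq c\,(x_+-x_d)$, and (\ref{bound}) again gives $C>0$.

Finally we remove the assumption of generic parameters. The sums $\sum_iq_ik_i^Ik_i^J/d_i$ are divided differences of functions regular for $\nu\ge0$, so they stay finite when charges coincide or vanish. The metric is also regular at $a^2=b^2$ and at $ab=0$. Hence $U$, $W$, $h$ and $C=-\Delta W/(x-x_c)^2$ are continuous in the parameters. The separation of $W$ and the second inequality in (\ref{bound}) pass to the limit, and the arguments above then apply unchanged. We have proved the following.

\medskip
\noindent{\bf Main result.} {\em Take any regular non-extremal black hole (\ref{wumetric}), and a quark at latitude $0<\theta<\pi/2$ whose velocity obeys (\ref{geo}) and which does not co-rotate with the horizon. Let $z_c$ be the larger root of the quadratic (\ref{U}), and let $S_c=\sqrt{(z_c+q_2)(z_c+q_3)}$.

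A trailing string in $\mathcal M_6$ ending on the quark exists if and only if the cubic (\ref{C}) is positive for $x>x_+$. It is then unique, it has constant latitude, and the drag is
\begin{equation}\label{force}
F_\phi=\frac{T_0\sin^2\theta}{\Xi_a}\,(h^1-S_c\omega_a),\qquad
F_\psi=\frac{T_0\cos^2\theta}{\Xi_b}\,(h^2-S_c\omega_b),\qquad F_\chi=-T_0J,
\end{equation}
where $J=[\omega(z_c+q_1)+\kappa]/S_c$ and the components of $h$ are
\[
h^I=\frac1{S_c}\left[2m\omega\,k_1^I-(z_c+q_2+q_3)(\alpha_I-y)\,\zeta^I+\sum_i\frac{q_iK_i(\zeta)\,k_i^I}{d_i}\right].
\]
The string always exists for a torque-free quark. For $\omega=0$ it exists whenever (\ref{tri}) holds.}
\medskip

The polar current $p_\theta$ vanishes, and the power delivered to the quark is $\omega_aF_\phi+\omega_bF_\psi+\omega F_\chi$. Inequality (\ref{tri}) is automatic unless $q_1$ is strictly the largest charge. It therefore holds on at least two of the three circles for every black hole, and on all three for equal charges.

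\section{Minimal Supergravity}

For equal charges the uplift has an $SU(3)$ symmetry, so our circle can be moved through any point of $S^5$. It is convenient here to use the radial coordinate and the parameters $(m,q)$ of \cite{cclp}. Let $k=(1,a,b)$ and $\tilde k=(ab,b,a)$. By (\ref{sums}), $\ip kk=\ip k{\tilde k}=0$ and $\ip{\tilde k}{\tilde k}=1$. We take
\begin{equation}
\sQ=2m\,k\ip{k}{\cdot\,}+q\,k\ip{\tilde k}{\cdot\,}+q\,\tilde k\ip{k}{\cdot\,},\qquad w=qk,\qquad q_i=0 .
\end{equation}
Then $\sQ w=0$, $\sQ^2=w\ip w{\cdot\,}$ and $\sR^{-1}=z^{-1}-\sQ z^{-2}+\sQ^2z^{-3}$, so (\ref{key}) holds. Equation (\ref{matrix}) becomes the CCLP solution, whose graviphoton is $\sqrt3A^1$. Equation (\ref{Delta}) becomes its radial function
\[
\Delta=(x+1)(x+a^2)(x+b^2)-2mx+q^2+2abq .
\]
Sections 4 and 5 use only these properties, so they apply directly.

Define
\begin{align*}
K=\ip{k}{\sB\zeta}&=\frac{1-y}{\Xi_a\Xi_b}-\frac{a\omega_a\sin^2\theta}{\Xi_a}-\frac{b\omega_b\cos^2\theta}{\Xi_b},\\
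\tilde K=\ip{\tilde k}{\sB\zeta}&=\frac{ab(1-y)}{\Xi_a\Xi_b}-\frac{b\omega_a\sin^2\theta}{\Xi_a}-\frac{a\omega_b\cos^2\theta}{\Xi_b}.
\end{align*}
Then $z_c=x_c+y$ is the larger root of
\begin{equation}\label{zc}
c\,z^2+(\beta-\omega^2)\,z=2mK^2+2qK(\tilde K+\omega),
\end{equation}
and the drag is
\begin{equation}\label{cclpforce}
F_\phi=-\frac{T_0\sin^2\theta}{\Xi_a}\left[(x_c+a^2)\,\omega_a-\frac{a\,(2mK+q\tilde K+q\omega)+bqK}{z_c}\right].
\end{equation}
The component $F_\psi$ follows by exchanging $a\leftrightarrow b$, $\omega_a\leftrightarrow\omega_b$ and $\sin\theta\leftrightarrow\cos\theta$, and $F_\chi=-T_0(\omega+qK/z_c)$. The string exists for both boundary conditions. We now compare with the known results.

First take $a=b=0$ and $\omega_a=\omega_b=v$. The force along the motion is $F_\phi+F_\psi=-T_0vz_c$. For a torque-free quark $\omega=-q/z_c$, and (\ref{zc}) becomes
\[
(1-v^2)z_c^3+z_c^2-2mz_c+q^2=0 .
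\]
These are equations (27) and (25) of \cite{sp}, where $z$ is called $r^2H$. For a fixed position on $S^5$ we find instead $(1-v^2)z_c^2+z_c=2m$. In this case the drag at given mass does not depend on the charge.

Second, take the primary Killing vector $\zeta=k$ and $\omega=0$. Then $c=K=1$, $\tilde K=0$ and $\beta=1-(a^2-b^2)\cos2\theta$, and we obtain
\begin{equation}\label{principal}
F_\phi=\frac{T_0\sin^2\theta}{\Xi_a}\left[a\left(1+(b^2-a^2)\cos^2\theta\right)+\frac{2bq}{\sqrt{\beta^2+8m}-\beta}\right].
\end{equation}
This is the drag of the charged analogue of the principal Killing string. The second term is the whole effect of the charge. It produces a torque in the $\phi$ plane even when $a=0$.

At $q=0$, equation (\ref{principal}) reproduces the current in equation (4.2) of \cite{ov}. The overall sign of our force is opposite to the one quoted there. It is fixed by $\xi\cdot Y'>0$, and it agrees with the fact that the horizon rotates faster than this quark, since $\Omega_a=a(1+r_+^2)/(r_+^2+a^2)>a$ for $a>0$.

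For $q=\omega=0$ our string is the ordinary five-dimensional one. So even in Kerr-$AdS$, equation (\ref{cclpforce}) extends the exact drag from one velocity to the whole family (\ref{geo}).

\section{Flat Horizon}

For a flat horizon we can treat every point of $S^5$, with three arbitrary charges. The background is (\ref{ten}) with $R_i=x+q_i$, $q_i\geq0$, $x_+>0$ and \cite{uplift}
\begin{equation}
d\hat s^2=-\frac\Delta\Pi\,dt^2+d\vec X^2+\frac{dx^2}{4\Delta},\qquad \Delta=\Pi-2mx,\qquad A^i=\frac{\sqrt{2mq_i}}{R_i}\,dt .
\end{equation}
We take a quark with a fixed position on $S^5$, so $\xi=\partial_t+v\,\partial_{X^1}$ with $0<v<1$. We put $c=1-v^2$ and $\sigma=\sum_i\mu_i^2/R_i$. Using $S^2=\Pi\sigma$ and $\sum_i\mu_i^2q_i/R_i=1-x\sigma$, we find
\begin{equation}
S\,\xi^2=2m-cS^2 .
\end{equation}
Hence $S$ takes the same value $S_c=\sqrt{2m/c}$ at every point where $\xi$ is null. By (\ref{flux}), every trailing string, whatever its path on $S^5$, gives the force $-T_0vS_c$. The energy density of the $SU(N)$ plasma is $\varepsilon=3N^2m/4\pi^2$ for all charges \cite{ss}, and therefore
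\begin{equation}\label{univ}
F=-\frac1N\sqrt{\frac{2\lambda\varepsilon}{3}}\;\frac{v}{\sqrt{1-v^2}} .
\end{equation}

It remains to show that a trailing string ends at each point $\bar\mu$ of $S^5$. Any $\bar\mu_i$ which vanishes stays zero by symmetry, and we omit it. At fixed $\mu=\bar\mu$ the function $S^2$ has positive derivative in $x$, and $S^2(x_+)=2mx_+\sigma\leq2m<S_c^2$. So there is exactly one crossing point. The momenta there are
\[
p_1=vS_c,\qquad p_t=-v^2S_c,\qquad p_{\chi_i}=\bar\mu_i^2\sqrt{c\,q_i}.
\]
With these values $2S\mathcal H=4\Delta p_x^2+W$, plus terms quadratic in the momenta conjugate to $\mu$. Writing $\bar\sigma=\sigma(\bar\mu)$, we have
\begin{equation}
W=S_c^2-\frac{\Pi}{\Delta}S_c^2(1-cx\bar\sigma)^2+c\,\Pi\sigma\left(\sum_i\frac{\bar\mu_i^4q_i}{\mu_i^2R_i}-1\right).
\end{equation}
At $\mu=\bar\mu$,
\[
\frac{\partial W}{\partial\mu_i^2}=-c\,\Pi\bar\sigma\,\frac{x+q_i}{R_i}=-c\,\Pi\bar\sigma,\qquad \Delta W=-cx\,(S^2-S_c^2)^2 .
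\]
The first expression does not depend on $i$, so $\bar\mu$ is a critical point of $W$ on $\sum_i\mu_i^2=1$ for every $x$. Hence $\mu=\bar\mu$, with $Sp^x=2\sqrt{cx}\,(S^2-S_c^2)$, solves (\ref{ham}) and meets the conditions for (\ref{conv}). The remaining Hamilton equations give the string
\begin{equation}
\mu_i=\bar\mu_i,\qquad X^1=v\left(t+\int\frac{\sqrt{2m}\,r^2}{\Delta}\,dr\right),\qquad \chi_i=\int\frac{\sqrt{q_i}\,\Pi}{R_i\Delta}\,dr .
\end{equation}
For one charge, the polar and equatorial strings of \cite{cg,hv} are two members of this family. We see that the restriction to special angles in \cite{hv} is not needed when the end point does not spin on $S^5$.

\section{Conclusion}

We have obtained the exact drag force on a heavy quark in the general rotating charged black hole of $U(1)^3$ $\mathcal N=2$ gauged supergravity. The Kaluza-Klein coupling makes the string equation separable whenever the quark follows a stationary geodesic of the boundary metric $\gamma$. Regularity at the worldsheet horizon then keeps the string at constant latitude, and the force follows from one quadratic equation. For a flat horizon and any fixed position on $S^5$, the force is given by (\ref{univ}) in terms of the energy density alone. Table 1 compares these results with the earlier ones.

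Some cases are not covered. We have not solved the orbits which violate (\ref{geo}), for which the latitude must vary along the string. For spherical black holes with unequal charges we have treated only the three $R$-symmetry circles. When $\omega=0$ and (\ref{tri}) fails, existence has to be decided from the cubic (\ref{C}). We have also not studied the stability of these strings or their higher derivative corrections.

\begin{center}\small
\begin{tabular}{|p{4cm}||p{5cm}|p{5cm}|}
\hline
Background & Earlier result & This paper\\ \hline\hline
Static, spherical & Five-dimensional string \cite{sp,stu} & Ten-dimensional string, eq.~(\ref{force})\\ \hline
Kerr-$AdS_5$ & Exact at one velocity \cite{ov} & Exact for all velocities (\ref{geo})\\ \hline
CCLP & Five-dimensional string, slow rotation \cite{ov} & Ten-dimensional string, any rotation, eq.~(\ref{cclpforce})\\ \hline
Three charges, two rotations & None known to us & Eq.~(\ref{force})\\ \hline
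Flat, fixed point of $S^5$ & One charge, pole or equator \cite{cg,hv} & Three charges, any point, eq.~(\ref{univ})\\ \hline
\end{tabular}
\end{center}
Table 1. Drag force in the black holes of $\mathcal N=2$ gauged supergravity.

\end{document}
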